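\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\title[Cut points of free, step two Carnot groups]{An elementary approach to the cut points of free, step two Carnot groups}
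\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rizzi and Serres found a set $C_k$ of cut points, of codimension $2$, in the free, step two Carnot group with $k$ generators. For $k\geq 4$, it is strictly larger than the cut loci conjectured by Myasnichenko and by Montanari and Morbidelli. This note contains a short, self-contained proof of their theorem.

The main observation is that the endpoint constraint is linear when a curve is displaced in one fixed horizontal direction. One integration by parts then shows that minimizing controls solve a linear ODE, with no use of the maximum principle or of the Goh condition. A single reflection gives both the strict inclusions and the bound on the codimension, with no use of normal forms or stratifications.
\end{abstract}

\maketitle

\section{Introduction}

Let us fix some terminology from sub-Riemannian geometry, for which we follow \cite{ABB20,RS17}. On a sub-Riemannian manifold, the distance between two points is the infimum of the lengths of the \emph{horizontal} curves joining them, that is, of the Lipschitz curves tangent to the distribution. By a \emph{geodesic} we mean a horizontal curve of constant, non-zero speed which is locally a shortest path, parametrized on an interval with initial point $0$. It is \emph{minimizing} if its length equals the distance between its endpoints. By Zorn's lemma, each geodesic extends to a \emph{maximal} one, which admits no further extension. The \emph{cut time} of a maximal geodesic $\gamma$ and the \emph{cut locus} of a point $q$ are
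\begin{align*}
t_{\cut}(\gamma) &:= \sup\{t>0 \mid \gamma|_{[0,t]} \text{ is minimizing}\},\\
\Cut_q &:= \{\gamma(t_{\cut}(\gamma)) \mid \gamma \text{ maximal},\ \gamma(0)=q,\ t_{\cut}(\gamma)<\infty\}.
\end{align*}

The study of shortest paths in the free, step $2$ Carnot group $\G_k$ of rank $k$ goes back to Gaveau \cite{Gav77} and Brockett \cite{Bro82}. The cut locus is classical for $k=2$, and was determined for $k=3$ in \cite{Mya02,MM17}. Two formulas for arbitrary $k$ were proposed in \cite{Mya02,Mya06} and \cite{MM17}. Rizzi and Serres \cite[Thm.~11]{RS17} refuted both, by producing a larger set $C_k$ of cut points. For later work on the problem, see \cite{LZ21} for $k=3$ and \cite{MM25} for $k=4$.

\subsection{Summary of the results}

We give a simpler proof of the theorem of Rizzi and Serres, in its full form (see Theorem~\ref{t:main}). The original proof has three ingredients:
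\begin{itemize}
\item[(a)] the analyticity of minimizing geodesics, which it takes from the Pontryagin maximum principle and the second-order Goh condition;
\item[(b)] a gluing argument, which compares a geodesic with its image under a symmetry;
\item[(c)] a description of $C_k$ by normal forms and unitary stabilizers, followed by a decomposition into strata, whose dimensions are then compared.
\end{itemize}
We keep (b), in a condensed form (see Proposition~\ref{p:cut}), and replace the other two. For (a), we displace the curve by $\varphi(t)a$, where $\varphi$ is a scalar function and $a$ is a fixed vector. Since $a\wedge a=0$, the endpoint moves linearly, and analyticity follows in a few lines (see Lemma~\ref{l:ode}). Abnormal curves require no separate treatment. For (c), one reflection shows that every fibre of $C_k$ over a non-zero point of the second layer contains a linear space of codimension $2$ (see Lemma~\ref{l:plane}).

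Apart from calculus and linear algebra, the proof uses only the existence of minimizing geodesics and the lower bound for the dimension of a semi-algebraic set in terms of its fibres. As a complement, we also recover the fact that $C_k$ is semi-algebraic of codimension exactly $2$ (see Proposition~\ref{p:dim}).

\section{The free step 2 Carnot groups}

Let $k\geq 2$. We regard $\wedge^2\R^k$ as the space of skew-symmetric $k\times k$ matrices, with $v\wedge w=vw^*-wv^*$. The group $\G_k$ is $\R^k\oplus\wedge^2\R^k$ with the product
\[
(x,Y)\star(x',Y')=\left(x+x',\,Y+Y'+\tfrac12\, x\wedge x'\right).
\]
A curve $\gamma(t)=(x(t),Y(t))$, $t\in[0,T]$, is horizontal with \emph{control} $u\in L^\infty([0,T],\R^k)$ if
\begin{equation}\label{eq:horizontal}
\dot x=u,\qquad \dot Y=\tfrac12\, x\wedge u \qquad\text{a.e.},
\end{equation}
and its length is $\int_0^T|u|\,dt$. All curves below start at the origin. It is standard that every point $q\neq 0$ is the endpoint of a minimizing geodesic (see \cite[Ch.~3]{ABB20}).

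For $M\in\mathrm{O}(k)$ we have $Mx\wedge Mu=M(x\wedge u)M^*$. Hence the control $Mu$ generates the curve $(Mx(t),MY(t)M^*)$, which has the same speed as $\gamma$.

\subsection{Geodesics}

The conclusion of the next lemma is classical. The simplification lies in its proof.

\begin{lemma}\label{l:ode}
Let $u$ be the control of a minimizing geodesic $\gamma:[0,T]\to\G_k$. Then $u(t)=e^{tA}p$ a.e., for some $A\in\R^{k\times k}$ and $p\in\R^k$. In particular, $u$ is real-analytic.
\end{lemma}

\begin{proof}
All integrals are over $[0,T]$. If a control $v$ reaches $\gamma(T)$ at time $T$, then
\begin{equation}\label{eq:energy}
T\int|v|^2\geq\Big(\int|v|\Big)^2\geq\Big(\int|u|\Big)^2=T\int|u|^2,
\end{equation}
by the Cauchy--Schwarz inequality, minimality, and the constancy of $|u|$.

Let $\varphi\in C_c^\infty(0,T)$ and $a\in\R^k$. The control $v=u+\dot\varphi a$ replaces $x(t)$ with $x(t)+\varphi(t)a$, and so it does not change $x(T)$. Since $a\wedge a=0$ and $\int\dot\varphi x=-\int\varphi u$, it replaces $Y(T)$ with
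\begin{equation}\label{eq:key}
\frac12\int(x+\varphi a)\wedge(u+\dot\varphi a)=Y(T)+a\wedge\int\varphi u.
\end{equation}
Suppose that $\int\varphi u=0$. Then $v$ reaches $\gamma(T)$ for every $a$. By \eqref{eq:energy}, the quadratic polynomial $a\mapsto\int|u+\dot\varphi a|^2$ has a minimum at $a=0$, so its linear term vanishes. Thus
\[
\int\varphi u=0\quad\Longrightarrow\quad\int\dot\varphi u=0.
\]
The linear map $\varphi\mapsto-\int\dot\varphi u$ therefore factors through $\varphi\mapsto\int\varphi u\in\R^k$: there is a matrix $A$ with $-\int\dot\varphi u=A\int\varphi u$ for all $\varphi$. This says that $\dot u=Au$ in the sense of distributions, so $e^{-tA}u(t)$ is a.e.\ constant.
\end{proof}

\begin{rmk}
The proof applies to any step $2$ Carnot group, with the Lie bracket in place of $\wedge$. It also gives the usual skew-symmetry of $A$, which we shall not need. Indeed, $A$ preserves the range $W$ of $\varphi\mapsto\int\varphi u$, and we may take $A=0$ on $W^\perp$. For $b=\int\varphi u$, choosing $a\in\R b$ in \eqref{eq:key} leaves the endpoint fixed, and hence $\langle b,Ab\rangle=0$.
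\end{rmk}

\section{The conjectured cut loci}

The candidates for $\Cut_0(\G_k)$ put forward in \cite{Mya02,Mya06} and in \cite{MM17} are, respectively,
\begin{align*}
P_k&:=\{(x,Y)\mid Yx=0,\ Y=v\wedge w\neq0\text{ for some }v,w\in\R^k\},\\
\Sigma_k&:=\{(x,Y)\mid Yx=0,\ Y\neq0\}.
\end{align*}
Both are equal to the cut locus when $k=2,3$.

\subsection{Semi-algebraic sets}

A subset of a Euclidean space is \emph{semi-algebraic} if it is given by a finite Boolean combination of polynomial equations and inequalities. We use the following standard consequence of cell decomposition \cite[Ch.~4, Prop.~1.5]{vdD98}. If $S\subseteq\R^k\times\R^m$ is semi-algebraic, with fibres $S_y=\{x\mid(x,y)\in S\}$, and $d\geq 0$, then
\begin{equation}\label{eq:fibres}
\dim S_y\geq d\ \text{ for all }y\neq0\quad\Longrightarrow\quad\dim S\geq m+d.
\end{equation}
Here $m\geq1$, and the empty set has dimension $-\infty$.

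\section{The Rizzi--Serres set of cut points}

\begin{definition}[\cite{RS17}]\label{d:C}
A point $(x,Y)\in\G_k$ belongs to $C_k$ if $Y\neq0$ and some $M\in\mathrm{O}(k)\setminus\{\Id\}$ satisfies
\[
Mx=x,\qquad MYM^*=Y,\qquad M|_{\ker Y}=\Id.
\]
\end{definition}

Recall that, for a skew-symmetric $Y$, the splitting $\R^k=\ker Y\oplus\im Y$ is orthogonal, and the orthogonal complement of a $Y$-invariant subspace is $Y$-invariant. A \emph{plane} will be a two-dimensional linear subspace.

\begin{lemma}\label{l:plane}
For each non-zero $Y\in\wedge^2\R^k$ there is a plane $E$ with $YE=E$. For any such plane, $\ker Y\subseteq E^\perp$ and $E^\perp\times\{Y\}\subseteq C_k$.
\end{lemma}

\begin{proof}
The symmetric matrix $Y^2=-Y^*Y$ is non-zero, so it has an eigenvector $e$ with non-zero eigenvalue. Then $0\neq Ye\perp e$, and we can take $E=\spn\{e,Ye\}$.

If $YE=E$, then $E\subseteq\im Y$, and so $\ker Y\subseteq E^\perp$. The reflection $M$ equal to $-\Id$ on $E$ and to $\Id$ on $E^\perp$ commutes with $Y$. It thus satisfies Definition~\ref{d:C} for all $x\in E^\perp$.
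\end{proof}

\begin{prop}\label{p:cut}
For all $k\geq2$, we have $C_k\subseteq\Cut_0(\G_k)$.
\end{prop}

\begin{proof}
Let $q\in C_k$, with $M$ as in Definition~\ref{d:C}. Take a minimizing geodesic reaching $q$ at time $1$, and extend it to a maximal geodesic $\gamma=(x,Y)$, with control $u$. We must show that $t_{\cut}(\gamma)=1$. Otherwise, $\gamma$ is minimizing on $[0,T]$ for some $T>1$.

Let $v=Mu$ on $[0,1]$ and $v=u$ on $(1,T]$. Since $M$ stabilizes $q$, the curve with control $v$ is at $q$ at time $1$, and follows $\gamma$ afterwards. As $|v|=|u|$, it is a minimizing geodesic too. By Lemma~\ref{l:ode}, $u$ and $v$ are analytic on $[0,T]$. They agree on $(1,T]$, hence everywhere.

So $Mu=u$ on $[0,1]$, and therefore $Mx=x$ and $M(xu^*-ux^*)=xu^*-ux^*$ on $[0,1]$. Integrating \eqref{eq:horizontal}, we get $MY(1)=Y(1)$. Thus $M$ is the identity on $\im Y(1)$, as well as on $\ker Y(1)$. This contradicts $M\neq\Id$.
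\end{proof}

\begin{theorem}[Rizzi--Serres]\label{t:main}
For every $k\geq4$,
\[
P_k\subsetneq\Sigma_k\subsetneq C_k\subseteq\Cut_0(\G_k).
\]
Moreover, for every $k\geq2$ such that $\Cut_0(\G_k)$ is semi-algebraic, its codimension is at most $2$.
\end{theorem}

\begin{proof}
The three inclusions follow from the definitions, Lemma~\ref{l:plane}, and Proposition~\ref{p:cut}, in this order. For $k\geq4$, let $Y=e_1\wedge e_2+e_3\wedge e_4$. It has rank $4$, so $(0,Y)\in\Sigma_k\setminus P_k$. Also $Ye_3\neq0$, so Lemma~\ref{l:plane} with $E=\spn\{e_1,e_2\}$ gives $(e_3,Y)\in C_k\setminus\Sigma_k$.

Finally, by Lemma~\ref{l:plane} and Proposition~\ref{p:cut}, the fibre of $\Cut_0(\G_k)$ over any $Y\neq0$ contains a linear space $E^\perp$ of dimension $k-2$. The bound on the codimension follows from \eqref{eq:fibres}.
\end{proof}

\subsection{The dimension of the set}

The proof of the theorem is complete. We add that Lemma~\ref{l:plane} accounts for all points of $C_k$, so that the dimension computed in \cite[Prop.~8]{RS17} can also be found without strata. Here we use two more standard facts \cite[\S\S2.2, 2.8]{BCR98}. A linear projection of a semi-algebraic set is semi-algebraic, of no larger dimension. For a semi-algebraic submanifold, the two notions of dimension agree.

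\begin{prop}\label{p:dim}
Let $k\geq2$. Then $(x,Y)\in C_k$ if and only if $x\perp E$ for some plane $E$ with $YE=E$. The set $C_k$ is semi-algebraic, and $\codim C_k=2$.
\end{prop}

\begin{proof}
One implication is Lemma~\ref{l:plane}. Conversely, let $M$ be as in Definition~\ref{d:C}. The space $\ker(M-\Id)$ is $Y$-invariant and contains $x$ and $\ker Y$. Its orthogonal complement $F\neq0$ is therefore $Y$-invariant and orthogonal to $x$, and $Y|_F$ is injective. The first assertion of Lemma~\ref{l:plane}, applied to $Y|_F$, gives the required plane $E\subseteq F$.

Identify a plane $E$ with its orthogonal projector $\Pi$. We have shown that $C_k$ is the projection of the semi-algebraic set
\[
\{(\Pi,x,Y)\mid \Pi=\Pi^*=\Pi^2,\ \tr\Pi=2,\ \Pi x=0,\ \Pi Y=Y\Pi\neq0\}.
\]
This is an open subset of the vector bundle with fibre $E^\perp\oplus\wedge^2E\oplus\wedge^2E^\perp$ over the Grassmannian of planes. Its dimension is
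\[
2(k-2)+(k-2)+1+\frac{(k-2)(k-3)}{2}=\frac{k(k+1)}{2}-2=\dim\G_k-2.
\]
Hence $C_k$ is semi-algebraic of codimension at least $2$. The opposite bound follows from Lemma~\ref{l:plane} and \eqref{eq:fibres}.
\end{proof}

\section{Closing remarks and open problems}

\subsection{Historical remarks}

The set $C_k$, Theorem~\ref{t:main} and the idea of the proof of Proposition~\ref{p:cut} are due to Rizzi and Serres. That proof merges the relevant part of \cite[Prop.~6]{RS17} with \cite[Lemma~9]{RS17}. For $k=4$, a description of $C_k$ by orthonormal frames, close to the one in Proposition~\ref{p:dim}, appears in \cite{MM25}.

The form of the controls in Lemma~\ref{l:ode} is found in \cite{Bro82} and \cite[Appendix~A]{LS95}. The usual derivation starts from the maximum principle, and must then deal with abnormal extremals. One can do this with the Goh condition \cite[Ch.~12]{ABB20}, or by passing to a subgroup in which the curve is not abnormal \cite[Lemma~3.3]{LMOPV16}. For the Heisenberg groups, Haj{\l}asz and Zimmerman \cite{HZ15} gave an elementary derivation based on Hurwitz's proof of the isoperimetric inequality.

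The factorization step in Lemma~\ref{l:ode} is the familiar linear algebra behind Lagrange multipliers and the du Bois-Reymond lemma. The point here is that \eqref{eq:key} is exact. No implicit function theorem is needed to restore the endpoint, and so the rank of the endpoint map plays no role. We have not found this argument in the literature.

\subsection{The reverse inclusion}

Rizzi and Serres asked whether $\Cut_0(\G_k)=C_k$ for $k\geq4$. This is listed as open in \cite{MM25}, and the present note does not address it. By Proposition~\ref{p:dim}, it amounts to showing that every cut point $(x,Y)$ has $x$ orthogonal to a plane $E$ with $YE=E$.

\end{document}
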